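\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\SL}{\operatorname{SL}_2}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[$\SL$-tilings with enough ones]{$\SL$-tilings with enough ones:
A short proof by deleting rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J\o rgensen proved that $\SL$-tilings with enough ones are
classified by triangulations of the strip.

\medskip\noindent
We give a short, self-contained proof.  The triangulation is read off
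from the tiling by repeatedly deleting a row or column which is the
sum of its two neighbours.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the following result of Holm and
J\o rgensen \cite{HJ}.

{\bf Main Theorem. }{\em Triangulations of the strip correspond
bijectively to $\SL$-tilings with enough ones.}

The bijection is the same as in \cite{HJ}, but we characterise it by
three rules.  Rows of the tiling are indexed by the upper vertices of
the strip, and columns by the lower vertices.  An entry is $1$ exactly
when its two vertices are joined by an arc.  For a triangle with three
upper vertices, the middle row is the sum of the other two, see Figure
\ref{fig:cap}.  For a triangle with three lower vertices, the same
holds for columns.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.15]
  \draw (-2.6,1.3) -- (2.6,1.3);
  \draw (-2.6,-1.3) -- (2.6,-1.3);
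  \foreach \x/\n in {-2/4,-1/3,0/2,1/1,2/0}
    \draw (\x,1.24) -- (\x,1.36) node[above]{$\n^{\circ}$};
  \draw (0,-1.24) -- (0,-1.36) node[below]{$j_{\circ}$};
  \draw (-2,1.3) .. controls (-1.5,0.7) and (-0.5,0.7) .. (0,1.3);
  \draw (0,1.3) .. controls (0.5,0.7) and (1.5,0.7) .. (2,1.3);
  \draw (-2,1.3) .. controls (-1.4,0) and (1.4,0) .. (2,1.3);
  \draw (0,-1.3) .. controls (-0.5,-0.6) and (-2,0) .. (-2,1.3);
  \draw (0,-1.3) .. controls (0.5,-0.6) and (2,0) .. (2,1.3);
  \node at (5.5,0) {$\begin{array}{c|ccccc}
        &        &    &    & j &        \\ \hline
    R_0 &        & 11 & 4  & 1 &        \\
    R_1 &        & 30 & 11 & 3 &        \\
    R_2 & \cdots & 19 & 7  & 2 & \cdots \\
    R_3 &        & 27 & 10 & 3 &        \\
    R_4 &        & 8  & 3  & 1 &
  \end{array}$};
\end{tikzpicture}
\caption{Part of the opening example of \cite{HJ}.  The upper
triangles record that $R_1=R_0+R_2$, $R_3=R_2+R_4$, and $R_2=R_0+R_4$}
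\label{fig:cap}
\end{figure}

The difficulty is to show that every tiling with enough ones comes
from a triangulation.  The proof in \cite{HJ} attaches numbers to
internal arcs, establishes three Ptolemy formulae, embeds rectangles
of the tiling into friezes, and applies the classification of friezes
by Conway and Coxeter \cite{CC}.  Two later approaches cover all
$\SL$-tilings.  Bessenrodt, Holm, and J\o rgensen \cite{BHJ} use
Ptolemy relations between the tiling and two auxiliary infinite
friezes.  Short \cite{S} classifies tilings by pairs of paths in the
Farey graph modulo $\SL(\BZ)$, and relates these to triangulations by
studying the limit points of the paths.

Our argument for this direction takes place in the matrix itself.  Two
adjacent rows either have a $1$ in the same column, or one of them is
larger than the other in every column.  It follows that a run of rows
without ones, bounded by two rows with ones, contains a local maximum.
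This row is the sum of its neighbours and can be deleted.  Each
deletion supplies a triangle, and when the run is exhausted, the two
bounding rows are adjacent and must have a $1$ in the same column.  So
a single induction produces both the internal arcs and the zig-zag
pattern of the ones.  Friezes, Ptolemy formulae, and the Farey graph
are not needed, and no proof below relies on a cited result.

Several of the ingredients are known.  Removing one triangle at a time
is the method of \cite{CC}, and the counting procedure of Section
\ref{sec:counting} comes from \cite{CC} and \cite{BCI}.  Its vector
form is the classical mediant construction, applied to friezes and
tilings in \cite{MOT}.  The fact that a zig-zag path determines a
tiling goes back to \cite[thm.\ 3]{ARS}.  For the linear relation
between three adjacent rows, see \cite{BR} and the observation of
Reutenauer in \cite[sec.\ 1]{HJ}.  Lemma \ref{lem:rows}(ii) is a form
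of the fact that Farey neighbours cannot lie on opposite sides of $1$.
Related comparison and deletion arguments occur for tilings without
ones in \cite[sec.\ 12]{BHJ}, and rows which are sums of their
neighbours are deleted from periodic tilings in \cite{BBFT}.  Our
contribution is to show that these simple facts suffice for the whole
theorem.

Section \ref{sec:definitions} sets up the terminology and Section
\ref{sec:counting} recalls the counting procedure.  Section
\ref{sec:Phi} shows that for each triangulation, exactly one tiling
obeys the three rules.  Section \ref{sec:rows} carries out the
deletion argument, and Section \ref{sec:Psi} deduces the Main Theorem.

\section{Definitions}
\label{sec:definitions}

Call a subset of $\BZ\times\BZ$ {\em ample} if, for all $i,j\in\BZ$,
it meets both of the quadrants
\[
  \{\,(x,y)\mid x<i,\ y>j\,\}
  \quad\text{and}\quad
  \{\,(x,y)\mid x>i,\ y<j\,\}.
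\]
The next two definitions are equivalent to those of \cite{HJ}.

\begin{Definition}
An {\em $\SL$-tiling} is a matrix $t=(t_{ij})_{i,j\in\BZ}$ of positive
integers with
\begin{equation}
\label{equ:det}
  t_{ij}t_{i+1,j+1}-t_{i,j+1}t_{i+1,j}=1
\end{equation}
for all $i,j$.  It has {\em enough ones} if
$\{\,(i,j)\mid t_{ij}=1\,\}$ is ample.  We write $R_i$ for its $i$th
row and $C_j$ for its $j$th column.
\end{Definition}

\begin{Definition}
The strip has vertices $i^\circ$ on its upper edge, numbered by $\BZ$
from right to left, and vertices $j_\circ$ on its lower edge, numbered
by $\BZ$ from left to right.  Its {\em arcs} are the {\em connecting
arcs} $(i^\circ,j_\circ)$ and the {\em internal arcs}
$(a^\circ,b^\circ)$ and $(a_\circ,b_\circ)$ with $b\geq a+2$.
Crossing has its geometric meaning, and arcs with a common end point
do not cross.  In particular, $(a^\circ,p_\circ)$ and
$(b^\circ,q_\circ)$ with $a<b$ cross if and only if $p<q$.

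A set of arcs is {\em ample} if the pairs $(i,j)$ given by its
connecting arcs form an ample set.  A {\em triangulation of the strip}
is a maximal set of pairwise non-crossing arcs which is ample.
\end{Definition}

\begin{Remark}
\label{rmk:caps}
Pairwise non-crossing connecting arcs are ordered from left to right,
with the upper index weakly decreasing and the lower index weakly
increasing.  If they form an ample set, then they form a bi-infinite
sequence and cut the strip into finite polygons.  By maximality, a
triangulation $\fT$ therefore cuts the strip into triangles.

The triangle to the right of a connecting arc of $\fT$ has one more
connecting arc as a side, and this is the next one in the sequence.
So two consecutive connecting arcs of $\fT$ have the form
\[
  (b^\circ,j_\circ),\ (a^\circ,j_\circ)
  \qquad\text{or}\qquad
  (i^\circ,a_\circ),\ (i^\circ,b_\circ)
\]
with $a<b$.  Behind the third side of the triangle lies the polygon
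with vertices $a^\circ,\ldots,b^\circ$, respectively
$a_\circ,\ldots,b_\circ$, which we call a {\em cap}.  If $b=a+1$ then
the cap is a line segment, whose only triangulation has no triangles.

Conversely, take an ample set of pairwise non-crossing connecting arcs
in which consecutive arcs share an end point, and choose a
triangulation of each cap.  This cuts the strip into triangles, so it
defines a triangulation of the strip.
\end{Remark}

\begin{Definition}
An $\SL$-tiling $t$ {\em matches} a triangulation $\fT$ if the
following hold.
\begin{itemize}
\item[(M1)] $t_{ij}=1$ if and only if $(i^\circ,j_\circ)\in\fT$.
\item[(M2)] $R_y=R_x+R_z$ for each triangle $x^\circ,y^\circ,z^\circ$
  of $\fT$ with $x<y<z$.
\item[(M3)] $C_y=C_x+C_z$ for each triangle $x_\circ,y_\circ,z_\circ$
  of $\fT$ with $x<y<z$.
\end{itemize}
\end{Definition}

\section{Background on Conway--Coxeter counting}
\label{sec:counting}

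Let $\fT$ be a triangulation of the strip and let $AB$ be a side of
one of its triangles.  Label $A$ and $B$ by numbers or vectors.  To
{\em count from $AB$} is to repeat the following step: Choose a
triangle with exactly two labelled vertices, and label its third
vertex by the sum of the two labels.

At each stage the labelled vertices span a finite polygon, initially
just $AB$, and a step glues one triangle to this polygon.  The
triangles form a tree under adjacency.  Hence each vertex $V\neq A,B$
can be reached, and it always gets its label from the triangle at $V$
which is nearest to $AB$.  So the labels do not depend on the order of
the steps.

Now label $A$ by $0$ and $B$ by $1$, and treat the triangles at $A$
first.  All vertices joined to $A$ by a side get the label $1$, so the
outcome does not depend on $B$.  We denote the label of $V$ by
$\fT(A,V)$.  Each remaining vertex gets a sum of two positive labels.
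So for $V\neq A$, the number $\fT(A,V)$ is a positive integer, and
\begin{equation}
\label{equ:one}
  \fT(A,V)=1 \;\Leftrightarrow\; AV \text{ is a side of a triangle of }\fT.
\end{equation}

\section{From triangulations to tilings}
\label{sec:Phi}

\begin{Construction}
\label{con:Phi}
For a triangulation $\fT$ of the strip, let $\Phi(\fT)$ be the matrix
with entries $t_{ij}=\fT(i^\circ,j_\circ)$.
\end{Construction}

This is the map $\Phi$ of \cite[sec.\ 4]{HJ}, where the same count is
performed in a finite polygon which lies between two connecting arcs
of $\fT$ and contains $i^\circ$ and $j_\circ$.

\begin{Proposition}
\label{pro:Phi}
The matrix $t=\Phi(\fT)$ is an $\SL$-tiling with enough ones, and it
matches $\fT$.
\end{Proposition}

\begin{proof}
The entries are positive integers, and \eqref{equ:one} gives (M1).
Hence the positions of the ones form an ample set.

Equation \eqref{equ:det}: Count with column vectors, starting from
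$\binom{1}{0}$ at $(i+1)^\circ$ and $\binom{0}{1}$ at $i^\circ$.  The
two coordinates of the labels are $\fT(i^\circ,-)$ and
$\fT((i+1)^\circ,-)$.  At each stage, list the labels in anticlockwise
order around the boundary, beginning at $(i+1)^\circ$ and ending at
$i^\circ$.  A step inserts $v+w$ between two consecutive members $v,w$
of the list.  Since
\[
  \det(v,v+w)=\det(v+w,w)=\det(v,w),
\]
consecutive members always have determinant $1$.  Once $j_\circ$ and
$(j+1)_\circ$ have been reached, their labels are consecutive, in this
order, and this gives \eqref{equ:det}.

(M2): The equation
$\fT(y^\circ,V)=\fT(x^\circ,V)+\fT(z^\circ,V)$ reads $1=0+1$ for
$V=x^\circ$ and $1=1+0$ for $V=z^\circ$.  All three counts enter the
part of the strip below the arc $(x^\circ,z^\circ)$ through that arc,
and they perform the same additions there.  So the equation holds for
all $V$ in this part, in particular for each $V=j_\circ$.

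(M3): The count which starts at $i^\circ$ enters the triangle through
the side $(x_\circ,z_\circ)$, so $t_{iy}=t_{ix}+t_{iz}$.
\end{proof}

\begin{Proposition}
\label{pro:unique}
If two $\SL$-tilings $t$ and $t'$ match the same triangulation, then
$t=t'$.
\end{Proposition}

\begin{proof}
Let $(b^\circ,j_\circ)$, $(a^\circ,j_\circ)$ be consecutive connecting
arcs.  Both tilings have a $1$ at $(a,j)$ and $(b,j)$.  Apply (M2) to
the triangles of the cap, working inwards from the side
$(a^\circ,b^\circ)$.  This shows that $t$ and $t'$ agree on the
vertical segment from $(b,j)$ to $(a,j)$.  For consecutive arcs of the
other form, (M3) gives agreement on a horizontal segment.  Together
the segments form a bi-infinite zig-zag path, with unit steps going up
or to the right.

We claim that $t$ and $t'$ agree on each rectangle whose lower left
and upper right corners are on the path.  This is clear if the two
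corners coincide.  Moving the upper right corner one step along the
path adds a row or a column to the rectangle, and $t$ and $t'$ agree
at the new corner.  Agreement spreads along the new row or column
because each entry in \eqref{equ:det} is determined by the other
three.  The claim follows by induction.  The path is ample, so these
rectangles cover $\BZ\times\BZ$.
\end{proof}

\section{Properties of tilings: Comparing and deleting rows}
\label{sec:rows}

In this section, $t$ is a {\em band}: a matrix of positive integers
which satisfies \eqref{equ:det}, with columns indexed by $\BZ$ and
rows indexed by a finite or infinite interval of integers.  We write
$R_a<R_b$ if $t_{aj}<t_{bj}$ for every $j$.

\begin{Lemma}
\label{lem:rows}
\leavevmode
\begin{enumerate}
\item If $a<b$ then $t_{bj}/t_{aj}$ is strictly increasing in $j$.  In
  particular, $R_a\neq R_b$.
\item Either $R_i<R_{i+1}$, or $R_{i+1}<R_i$, or $R_i$ and $R_{i+1}$
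  have a $1$ in the same column.
\item If $t_{i-1,0}<t_{i0}\geq t_{i+1,0}$ then $R_i=R_{i-1}+R_{i+1}$,
  and deleting $R_i$ leaves a band (after renumbering).
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For $b=a+1$ this follows from \eqref{equ:det}.  In general,
multiply the ratios of successive rows.

(ii) With $e_j=t_{i+1,j}-t_{ij}$, Equation \eqref{equ:det} becomes
\[
  t_{ij}e_{j+1}-t_{i,j+1}e_j=1.
\]
If $e_j=0$ for some $j$, then $t_{ij}$ divides $1$, so
$t_{ij}=t_{i+1,j}=1$.  Otherwise all the $e_j$ have the same sign,
since a change of sign would give the left hand side absolute value at
least $2$.

(iii) Subtracting two instances of \eqref{equ:det} gives
\[
  (t_{i-1,j}+t_{i+1,j})\,t_{i,j+1}=(t_{i-1,j+1}+t_{i+1,j+1})\,t_{ij}.
\]
So $\gamma=(t_{i-1,j}+t_{i+1,j})/t_{ij}$ is independent of $j$.  It is
an integer because $t_{ij}$ and $t_{i,j+1}$ are coprime by
\eqref{equ:det}.  Taking $j=0$ shows $0<\gamma<2$, whence $\gamma=1$.
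Finally, since $R_{i+1}=R_i-R_{i-1}$, the pair of rows
$R_{i-1},R_{i+1}$ has the same $2\times2$ minors as the pair
$R_{i-1},R_i$.
\end{proof}

\begin{Proposition}
\label{pro:cap}
Let $a<b$.  Suppose that $R_a$ and $R_b$ each contain a $1$ and that
no row between them does.  Then $R_a$ and $R_b$ have a $1$ in the same
column.  Moreover, the polygon with vertices $a,\ldots,b$ has exactly
one triangulation in which each triangle $x<y<z$ satisfies
$R_y=R_x+R_z$.
\end{Proposition}

\begin{proof}
We find the column and the triangulation by induction on $b-a$.  Note
that a row which contains a $1$ is never larger than another row.  So
if $b=a+1$, then Lemma \ref{lem:rows}(ii) provides the column, and
there is nothing to triangulate.

If $b\geq a+2$, then $R_{a+1}$ and $R_{b-1}$ contain no $1$, so Lemma
\ref{lem:rows}(ii) gives $R_a<R_{a+1}$ and $R_b<R_{b-1}$.  Hence the
first maximal term $t_{i0}$ of the sequence $t_{a0},\ldots,t_{b0}$ has
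$a<i<b$.  By Lemma \ref{lem:rows}(iii), we have $R_i=R_{i-1}+R_{i+1}$
and can delete $R_i$.  Induction provides the column, and a suitable
triangulation of the polygon with the vertex $i$ left out.  Glue the
triangle $i-1,i,i+1$ to it.

The triangulation is unique: The rows are distinct by Lemma
\ref{lem:rows}(i), so in each triangle the side $(x,z)$ determines $y$
through $R_y=R_x+R_z$.  Starting from the side $(a,b)$, this
determines all the triangles in turn.
\end{proof}

\section{From tilings to triangulations}
\label{sec:Psi}

\begin{Proposition}
\label{pro:Psi}
An $\SL$-tiling $t$ with enough ones matches exactly one triangulation
of the strip.  We denote it by $\Psi(t)$.
\end{Proposition}

\begin{proof}
Condition (M1) says that the set of connecting arcs must be
\[
  \fZ=\{\,(i^\circ,j_\circ)\mid t_{ij}=1\,\}.
\]
This set is ample.  Its arcs are pairwise non-crossing, because for
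$a<b$ and $p<q$ Lemma \ref{lem:rows}(i) gives
$t_{ap}t_{bq}>t_{aq}t_{bp}\geq1$.  By Remark \ref{rmk:caps}, it
remains to show that consecutive arcs of $\fZ$ share an end point, and
that their cap has exactly one triangulation which satisfies (M2),
respectively (M3).

Let $(b^\circ,p_\circ)$ and $(a^\circ,q_\circ)$ be consecutive arcs of
$\fZ$, with $a\leq b$ and $p\leq q$.  No arc of $\fZ$ lies between
them, so
\begin{equation}
\label{equ:gap}
  t_{ij}=1 \;\Rightarrow\;
  (i\geq b \text{ and } j\leq p) \text{ or } (i\leq a \text{ and } j\geq q).
\end{equation}

Suppose $a<b$.  By \eqref{equ:gap}, no row between $R_a$ and $R_b$
contains a $1$, so Proposition \ref{pro:cap} gives a $j$ with
$t_{aj}=t_{bj}=1$.  Then \eqref{equ:gap} forces $q\leq j\leq p$, so
$p=q$ and the arcs share an end point.  The same proposition gives the
unique triangulation of the cap $a^\circ,\ldots,b^\circ$ which
satisfies (M2).

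Suppose $a=b$.  Then the arcs share an end point and $p<q$.  By
\eqref{equ:gap}, no column between $C_p$ and $C_q$ contains a $1$.
Proposition \ref{pro:cap}, applied to the transpose of $t$, gives the
unique triangulation of the cap $p_\circ,\ldots,q_\circ$ which
satisfies (M3).
\end{proof}

We obtain the Main Theorem in its precise form.

\begin{Theorem}
The map $\Phi$ is a bijection from the triangulations of the strip to
the $\SL$-tilings with enough ones, and its inverse is $\Psi$.
\end{Theorem}

\begin{proof}
By Proposition \ref{pro:Phi}, the tiling $\Phi(\fT)$ has enough ones
and matches $\fT$, so $\Psi(\Phi(\fT))=\fT$ by Proposition
\ref{pro:Psi}.  If $t$ has enough ones, then $t$ and $\Phi(\Psi(t))$
both match $\Psi(t)$, so $\Phi(\Psi(t))=t$ by Proposition
\ref{pro:unique}.
\end{proof}

\end{document}
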